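\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[Polynomials in the free orthogonal matrix]{Spectral measures of polynomials in the free orthogonal matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u=(u_{ij})$ be the matrix of generators of the Wang algebra $A_o(n)$, with $n\geq3$. We prove that every non-scalar self-adjoint polynomial in the entries of fewer than $n/2$ columns of $u$ has an absolutely continuous law, with a density which is locally bounded outside a finite set. This covers all polynomials on the free real sphere. For matrices of such polynomials, the singular part consists of finitely many atoms. The proof combines a bounded dual system, a finite rank theorem for Lagrange multipliers, and the algebraic Sard theorem.
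\end{abstract}

\maketitle

\section*{Introduction}

The free orthogonal quantum group $O_n^+$ was constructed by Wang \cite{wa}, within the theory of Woronowicz \cite{wo}. Its algebra of functions $A_o(n)$ is generated by the entries of an orthogonal matrix $u$, which are self-adjoint but need not commute. The Haar state turns these entries into noncommutative random variables. Their joint moments are given by the Weingarten formula of Banica and Collins \cite{bc}.

As $n\to\infty$ the variables $\sqrt n\,u_{ij}$ become free and semicircular \cite{bc}, \cite{br}, and the laws of polynomials in the limiting variables are well understood \cite{ss}. Much less is known at fixed $n$, where the moment formula gives no access to the fine structure of a law. The character $\sum u_{ii}$ is semicircular \cite{ba}. The law of a single coordinate was computed by Banica, Collins and Zinn-Justin \cite{bcz}, who proved that it has an analytic density. Their proof transports $u_{ij}$ to $SU_2^q$, and they expect the coordinates and the character to be the only variables having such a model. This leaves a basic question: does an arbitrary polynomial in the $u_{ij}$ have a density?

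Free probability has general tools for questions of this type. Polynomials in variables of maximal free entropy dimension have no atoms \cite{cs}, \cite{msw}. Finite free Fisher information gives H\"older continuous distribution functions \cite{bm}. A dual system gives absolute continuity for polynomials which are homogeneous in each variable \cite{cs}. These hypotheses exclude algebraic relations, so they fail already for one column of $u$, because $\sum_iu_{i1}^2=1$.

We answer the question, at each fixed $n$, for all polynomials involving fewer than half of the columns.

\begin{main}
Let $n\geq3$ and $1\leq k<n/2$. Let $P$ be a self-adjoint $m\times m$ matrix of polynomials in the entries of $k$ columns of $u$, and let $\mu$ be its law.
\begin{enumerate}
\item There is a finite set $\Sigma\subset\mathbb R$ outside which $\mu$ has a locally bounded density. In particular $\mu$ has no singular continuous part.
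\item If $m=1$ and $P$ is not a scalar, then $\mu$ is absolutely continuous.
\end{enumerate}
\end{main}

The algebras in question describe the free Stiefel manifolds of \cite{bss}, and $k=1$ gives the free real sphere of \cite{bg}. The polynomial is arbitrary, and there is no genericity or large $n$ assumption. We do not settle the case $k\geq n/2$.

The idea is that the density can only blow up at a critical value of $P$. We first construct bounded operators whose commutators with the coordinates span the directions tangent to the relations. They are a constrained version of Voiculescu's dual systems \cite{vo}. The commutator method of Kato and Putnam \cite{ka}, \cite{pu} then produces, at any point where the density blows up, an eigenvector satisfying a Lagrange multiplier rule. The multipliers are Hilbert--Schmidt operators on an infinite dimensional space. The key step is to prove that they have finite rank. This makes the problem finite dimensional, and a polynomial has only finitely many critical values.

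Section 1 contains preliminaries. The finite rank theorem and the dual system are obtained in sections 2 and 3. Sections 4 and 5 prove the two parts of the theorem, and sections 6 and 7 contain consequences and remarks.

\section{Quantum groups}

We fix $n\geq3$ and $1\leq k<n/2$. The indices $i,j$ run from $1$ to $n$, and the indices $a,b$ from $1$ to $k$. Define $\rho\in(0,1)$ by $\rho+\rho^{-1}=n$, so that $\rho=-q$ in the notation of \cite{bcz}. Since $2k\leq n-1<\rho^{-1}$, we have:
\begin{equation}\label{theta}
\theta:=\frac{\rho}{1-k\rho}<\frac1k
\end{equation}
The letter $C$ denotes constants depending only on $n$.

\begin{definition}
$A_o(n)$ is the universal $C^*$-algebra generated by self-adjoint elements $u_{ij}$ such that the matrix $u=(u_{ij})$ is unitary. Its comultiplication is given by $\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}$.
\end{definition}

Let $\A$ be the $*$-algebra generated by the $u_{ij}$. The Haar state $\tau$ is a faithful trace on $\A$, and we let $\A$ act on $L^2=L^2(\A,\tau)$ by left multiplication. The law of a self-adjoint element of $M_m(\A)$ is its spectral measure with respect to $\frac1m\Tr\otimes\tau$. We write $\A_k$ for the algebra generated by the $u_{ia}$, and $A_k$, $\mathcal M$, $L^2_k$ for its norm, weak and $L^2$ closures.

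Let $V=\C^n$, and let $W\subset V$ be the span of $e_1,\ldots,e_k$. Let $H_d\subset V^{\otimes d}$ be the orthogonal complement of the tensors having $\sum e_i\otimes e_i$ in two adjacent legs. The projection $\pi_d$ onto $H_d$ is a real matrix. We use the following results from \cite{ba}, \cite{wo}.

\begin{theorem}
The projection $\pi_d$ commutes with $u^{\otimes d}$, and the restrictions $u^{(d)}$ of $u^{\otimes d}$ to $H_d$ are the irreducible corepresentations. Moreover:
\begin{enumerate}
\item $H_d\otimes H_l\simeq H_{|d-l|}\oplus H_{|d-l|+2}\oplus\ldots\oplus H_{d+l}$.
\item $n_d:=\dim H_d=\rho^{-d}(1+\rho^2+\ldots+\rho^{2d})$.
\item $\A$ is the orthogonal direct sum of the spaces $L_d=\{\Tr(Bu^{(d)}):B\in B(H_d)\}$, and $\|\Tr(Bu^{(d)})\|_2^2=\Tr(B^*B)/n_d$.
\end{enumerate}
\end{theorem}

Thus $n_{d-1}\leq\rho n_d$ and $\rho^{-d}\leq n_d\leq C\rho^{-d}$. We denote by $p_d$ the projection of $L^2$ onto $L_d$.

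Two standard facts will be used repeatedly. First, since the antipode is involutive, the partial trace of a self-intertwiner of a tensor product, over either factor, is an intertwiner. Second, a positive $k\times k$ operator matrix $T$ satisfies:
\begin{equation}\label{ptr}
\|T\|\leq\sum_a\|T_{aa}\|\leq k\Big\|\sum_aT_{aa}\Big\|
\end{equation}

\begin{proposition}\label{schur}
If $g\in L_d$ and $(c_\alpha)$ is an orthonormal basis of $L_l$, then:
\[\sum_\alpha\|p_s(gc_\alpha)\|_2^2=\sum_\alpha\|p_s(c_\alpha g)\|_2^2\leq\frac{n_ln_s}{n_d}\|g\|_2^2\]
\end{proposition}

\begin{proof}
We may assume that $H_s$ occurs in $H_d\otimes H_l$. Let $E$ be the projection onto this copy. Its partial trace over $H_l$ is the scalar $n_s/n_d$. Write $g=\Tr(Bu^{(d)})$, and use the basis $\sqrt{n_l}\,\Tr(E_{\gamma\delta}u^{(l)})$ given by matrix units. The first sum is then:
\[\frac{n_l}{n_s}\sum_{\gamma\delta}\|E(B\otimes E_{\gamma\delta})E\|_{HS}^2=\frac{n_l}{n_s}\Big(\frac{n_s}{n_d}\Big)^2\Tr(B^*B)=\frac{n_ln_s}{n_d}\|g\|_2^2\]
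The second sum is computed by taking adjoints.
\end{proof}

Let $\mathcal F=\C\langle X_{ia}\rangle$ be the free algebra, and let $\mathcal I$ be the ideal generated by the following elements, which vanish at $X_{ia}=u_{ia}$:
\[R_{ab}=\sum_iX_{ia}X_{ib}-\delta_{ab}\]
Homogeneous polynomials of degree $d$ correspond to tensors $c\in V^{\otimes d}\otimes W^{\otimes d}$. We call such a polynomial \emph{harmonic} if $c\in H_d\otimes W^{\otimes d}$.

\begin{proposition}\label{harm}
Every polynomial is congruent modulo $\mathcal I$ to a sum of harmonic ones. Moreover:
\begin{enumerate}
\item If $h$ is harmonic of degree $d$, with tensor $c$, then $h(u)\in L_d$ and $\|h(u)\|_2^2=\|(1\otimes\pi_d)c\|^2/n_d$.
\item For $v\in W^{\otimes d}$ and $0\leq l\leq d$ we have $\|(\pi_{d-l}\otimes1)v\|^2\leq(1-k\rho)^{-l}\|\pi_dv\|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
A copy of $\sum e_i\otimes e_i$ in two adjacent legs can be removed by using one of the $R_{ab}$, and this lowers the degree. The first assertion follows by induction. For (1), if $c=\alpha\otimes\beta$ then $h(u)=\alpha^tu^{\otimes d}\beta=\alpha^tu^{(d)}\pi_d\beta$, and the orthogonality relations apply.

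For (2), let $d\geq2$. The operator $\pi_{d-1}\otimes1-\pi_d$ is the projection onto the copy of $H_{d-2}$ in $H_{d-1}\otimes V$. Its partial trace over $V$ is $n_{d-2}/n_{d-1}\leq\rho$. By \eqref{ptr}, its compression to $H_{d-1}\otimes W$ has norm at most $k\rho$. Hence, for $v\in V^{\otimes d-1}\otimes W$:
\[\|\pi_dv\|^2\geq(1-k\rho)\|(\pi_{d-1}\otimes1)v\|^2\]
This is also trivially true for $d=1$, and we conclude by iterating.
\end{proof}

In particular $\A_k$ is the orthogonal direct sum of the spaces $L_d^k=L_d\cap\A_k$, and $L_d^k$ consists of the values of the harmonic polynomials of degree $d$.

\section{Finite rank multipliers}

In this section $K$ is an arbitrary unital representation of $A_k$. The matrix $x=(u_{ia})$ is an isometry $K^k\to K^n$. It satisfies $x^*x=1$ and $\sum u_{ia}u_{ia}^*=k$. We begin by finding another right inverse of $x^*$, for which the analogous sum is much smaller. The construction uses the splitting of $u$ into ascending and descending parts, studied by Vergnioux in \cite{ve}.

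\begin{proposition}\label{dual}
There is a matrix $y\in M_{n\times k}(B(K))$ such that:
\[x^*y=1,\qquad\sum_{ia}y_{ia}y_{ia}^*\leq\theta\]
\end{proposition}

\begin{proof}
Assume first that $K=L^2$. Write $u_{ij}=u_{ij}^++u_{ij}^-$, where $u_{ij}^\pm$ maps $L_d$ to $L_{d\pm1}$, so that $(u_{ij}^+)^*=u_{ij}^-$. Proposition \ref{schur}, applied to the basis $\sqrt n\,u_{ij}$ of $L_1$, gives:
\begin{equation}\label{down}
\sum_{ij}u_{ij}^+u_{ij}^-\leq\rho
\end{equation}
Let $U_\pm=(u_{ij}^\pm)$, and let $x_\pm$ consist of the first $k$ columns of $U_\pm$. Sorting the identities $u^*u=uu^*=1$ by degree gives:
\[U_-^*U_+=0,\qquad U_+U_-^*=0,\qquad U_+^*U_++U_-^*U_-=1\]
Multiplying the last identity on the left by $U_+$, we see that $U_+$ is a partial isometry. Also, by \eqref{ptr} and \eqref{down}:
\[G:=x^*x_+=x_+^*x_+=1-x_-^*x_-\geq1-k\rho\]
Set $y=x_+G^{-1}$, so that $x^*y=1$. The operator $x_+G^{-1}x_+^*$ is the projection onto the range of $x_+$, which lies in the range of $U_+$. Therefore:
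\[yy^*=x_+G^{-2}x_+^*\leq(1-k\rho)^{-1}U_+U_+^*\]
Summing the diagonal entries and using \eqref{down}, we get $\sum y_{ia}y_{ia}^*\leq\theta$.

In general, Arveson's theorem extends the representation to a unital completely positive map $\Psi:B(L^2)\to B(K)$. The algebra $A_k$ lies in its multiplicative domain. The matrix $\Psi(y)$ thus satisfies the first condition, and it satisfies the second by the Schwarz inequality.
\end{proof}

The algebra $A^e=A_k\otimes_{\min}A_k^{op}$ acts on the Hilbert--Schmidt operators $HS(K)$ by $(f\otimes g)T=fTg$.

\begin{definition}
$J$ is the $nk\times k^2$ matrix over $A^e$ which acts on families $w=(w_{ab})$ of Hilbert--Schmidt operators by:
\[(Jw)_{ia}=\sum_b(u_{ib}w_{ab}+w_{ba}u_{ib})\]
\end{definition}

Thus $Jw$ is the gradient of $X\mapsto\sum\Tr(w_{ab}R_{ab}(X))$ at $X=x$. In the next proof we measure ranks by resolvents, which is reminiscent of Linnell's argument for free groups \cite{li2}.

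\begin{theorem}\label{rank}
The matrix $J$ has the following properties.
\begin{enumerate}
\item $J^*J$ is invertible in $M_{k^2}(A^e)$.
\item If $w\in HS(K)^{k^2}$ and $r=\sum_{ia}\rk(Jw)_{ia}$ is finite, then each $w_{ab}$ has rank at most $r/(1-k\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1.} Fix $a$, and put $S_b=w_{ab}$, $T_b=-w_{ba}$, $Z_i=(Jw)_{ia}$. Then:
\begin{equation}\label{ST}
\sum_bu_{ib}S_b=\sum_bT_bu_{ib}+Z_i
\end{equation}
We regard $S$ and $Z$ as columns and $T$ as a row, and we write \eqref{ST} as $xS=Y+Z$. Let $Q=TT^*$. The column $Y$ is the product of $1_n\otimes T$ with the column formed by all the $u_{ib}$, which has norm $\sqrt k$. Hence:
\begin{equation}\label{YY}
YY^*\leq k(1_n\otimes Q)
\end{equation}
Also, for any positive trace class operator $B$ on $K$, Proposition \ref{dual} gives:
\begin{equation}\label{yBy}
\Tr(y^*(1_n\otimes B)y)\leq\theta\Tr B
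\end{equation}

{\bf Step 2.} Since $y^*x=1$ we have $S=y^*Y+y^*Z$. By \eqref{YY} and \eqref{yBy}:
\[\|S\|_{HS}\leq\sqrt{k\theta}\,\|T\|_{HS}+\|y\|\,\|Z\|_{HS}\]
Taking the $\ell^2$ norm over $a$, we obtain $(1-\sqrt{k\theta})\|w\|\leq\|y\|\,\|Jw\|$. The representation of $A^e$ on $HS(L^2)$ is faithful, so (1) follows from \eqref{theta}.

{\bf Step 3.} For $t>0$ let $\varphi(s)=s/(s+t)$. This function is operator monotone, and satisfies $\varphi(0)=0$ and $\varphi(ks)\leq k\varphi(s)$. Let $e$ be the projection onto $\ker Z$, which has corank at most $r$. We have $xSe=Ye$, so \eqref{YY} gives $xSeS^*x^*\leq k(1_n\otimes Q)$. Since $x$ is an isometry:
\[x\varphi(SeS^*)x^*=\varphi(xSeS^*x^*)\leq k(1_n\otimes\varphi(Q))\]
Multiply by $y^*$ on the left and by $y$ on the right, and take the trace. By \eqref{yBy}:
\[\Tr\varphi(SeS^*)\leq k\theta\Tr\varphi(Q)\]
By the resolvent identity, $\varphi(SS^*)-\varphi(SeS^*)$ has rank at most $r$, and its norm is at most $1$. Therefore:
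\[\Tr\varphi(SS^*)\leq k\theta\Tr\varphi(TT^*)+r\]
The adjoint of \eqref{ST} is an equation of the same form, with $(S,T)$ replaced by $(T^*,S^*)$. So we also have:
\[\Tr\varphi(T^*T)\leq k\theta\Tr\varphi(S^*S)+r\]
All these traces are finite, since $S$ and $T$ are Hilbert--Schmidt. Moreover $\Tr\varphi(SS^*)=\Tr\varphi(S^*S)$, and similarly for $T$. It follows that $\Tr\varphi(SS^*)\leq r/(1-k\theta)$. As $t\to0$ the left side increases to the rank of $S$, and this proves (2).
\end{proof}

\section{Dual systems}

Consider the following Hilbert space, which is an $\mathcal M$-bimodule for the multiplications on the outer legs:
\[\mathcal H=L^2_k\otimes(V\otimes W)\otimes L^2_k\]
Write $e_{ia}=e_i\otimes e_a$. The free difference quotient is the derivation $\partial:\mathcal F\to\mathcal H$ with $\partial X_{ia}=1\otimes e_{ia}\otimes1$, where a polynomial $h$ acts on $\mathcal H$ through $h(u)$. For $f,g\in\mathcal F$ we have $\partial(fR_{ab}g)=f(u)\cdot\partial R_{ab}\cdot g(u)$, so $\partial\mathcal I$ is the $\A_k$-bimodule generated by the $\partial R_{ab}$.

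\begin{definition}
$\Pi$ is the projection of $\mathcal H$ onto the orthogonal complement of $\partial\mathcal I$, and $\xi_{ia}=\Pi(1\otimes e_{ia}\otimes1)$.
\end{definition}

The projection $\Pi$ is a bimodule map. It is also equivariant, as we now explain.

The quantum group acts on $\mathcal F$ by $X_{ia}\mapsto\sum_ju_{ij}\otimes X_{ja}$, on $V\otimes W$ by the same formula, and on $L^2_k$ by $\Delta$. Both $L_d^k$ and the space of harmonic polynomials of degree $d$ are multiples of $H_d$. We give $\mathcal H$ the tensor product of these three unitary corepresentations, in the order written. Then $\partial$ is an intertwiner, as one checks on monomials. The elements $R_{ab}$ are fixed, so $\mathcal I$ and $\partial\mathcal I$ are invariant. Hence $\Pi$ is an intertwiner.

\begin{theorem}\label{system}
For each $i,a$ there is a bounded operator $D_{ia}$ on $L^2_k$ such that, for all $h\in\mathcal F$ and $f,g\in\mathcal M$:
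\[\langle[D_{ia},h(u)]f,g\rangle=\langle\partial h\cdot f,\ g\cdot\xi_{ia}\rangle\]
\end{theorem}

\begin{proof}
Write $\xi=\xi_{ia}$. The main point is the following estimate, for $h\in\mathcal F$ and $g\in\A_k$:
\begin{equation}\label{bound}
|\langle\partial h,g\cdot\xi\rangle|\leq C\|h(u)\|_2\|g\|_2
\end{equation}
The left side vanishes for $h\in\mathcal I$, so we may take $h$ to be a sum of harmonic polynomials. Let $h$ be harmonic of degree $d$, and let $g\in L^k_{d'}$. Then $\partial h$ lies in the isotypic component of type $d$, while $g\cdot\xi=\Pi(g\otimes e_{ia}\otimes1)$ lies in the components of types $d'\pm1$. The pairing therefore vanishes unless $d'=d\pm1$. By orthogonality of the spaces $L_d$, it is enough to prove \eqref{bound} for such a pair $h,g$, with a constant independent of $d$.

{\bf Step 1.} Write $\partial h=\sum_{l=0}^{d-1}\partial_lh$, where $\partial_lh$ collects the terms with $l$ letters to the right of the removed letter. Put $s=d-1-l$. Since $H_d\subset H_s\otimes V\otimes H_l$, we have:
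\[\partial_lh\in L_s^k\otimes(V\otimes W)\otimes L_l^k\]
Let $c$ be the tensor of $h$. By Proposition \ref{harm}, and since $n_d\leq Cn_sn_l$:
\begin{align*}
\|\partial_lh\|^2
&=\frac{\|(1\otimes(\pi_s\otimes1\otimes\pi_l))c\|^2}{n_sn_l}\\
&\leq\frac{(1-k\rho)^{-l-1}\|(1\otimes\pi_d)c\|^2}{n_sn_l}\\
&\leq C(1-k\rho)^{-l}\|h(u)\|_2^2
\end{align*}

{\bf Step 2.} Let $\xi_{ja}^{l'l}$ be the component of $\xi_{ja}$ in $L^k_{l'}\otimes(V\otimes W)\otimes L^k_l$. The map $e_j\mapsto\xi_{ja}^{l'l}$ is an intertwiner. By the fusion rules it vanishes unless $|l'-l|\leq2$.

The sum over $j$ of the rank one operators $\xi_{ja}^{l'l}(\xi_{ja}^{l'l})^*$ is a positive intertwiner, of trace at most $n$. So is its partial trace $\sigma$ over the first two legs. Now $\sigma$ acts on $L_l^k$, which is a multiple of $H_l$, so each of its eigenvalues has multiplicity at least $n_l$. Thus $\|\sigma\|\leq n/n_l$.

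Choose an orthonormal basis $(c_\alpha)$ of $L^k_{l'}$, and write:
\[\xi_{ia}^{l'l}=\sum_{\alpha jb}c_\alpha\otimes e_{jb}\otimes f_{\alpha jb}\]
For fixed $j,b$, the operator $\sum_\alpha f_{\alpha jb}f_{\alpha jb}^*$ on $L^k_l$ is dominated by $\sigma$. By Proposition \ref{schur} we obtain:
\begin{align*}
\|(p_s\otimes1\otimes1)(g\cdot\xi_{ia}^{l'l})\|^2
&\leq nk\,\|\sigma\|\sum_\alpha\|p_s(gc_\alpha)\|_2^2\\
&\leq C\,\frac{n_{l'}n_s}{n_ln_{d'}}\,\|g\|_2^2\\
&\leq C\rho^l\|g\|_2^2
\end{align*}
In the last line we used $|l'-l|\leq2$, $s=d-1-l$ and $d'=d\pm1$.

{\bf Step 3.} The two estimates together give:
\[|\langle\partial h,g\cdot\xi\rangle|\leq C\sum_{l\geq0}\theta^{l/2}\,\|h(u)\|_2\|g\|_2\]
Since $\theta<1$, this proves \eqref{bound}. There is therefore a bounded operator $D$ on $L^2_k$ with $\langle Dh(u),g\rangle=\langle\partial h,g\cdot\xi\rangle$. For $f\in\mathcal F$ the Leibniz rule gives:
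\[\langle Dh(u)f(u),g\rangle=\langle\partial h\cdot f(u),g\cdot\xi\rangle+\langle Df(u),h(u)^*g\rangle\]
This is the required formula for $f,g\in\A_k$. It extends to $\mathcal M$ by the Kaplansky density theorem.
\end{proof}

\section{Critical values}

We now fix $P=(P_{\alpha\beta})\in M_m(\mathcal F)$ such that $P(u)$ is self-adjoint, and we denote by $\mu$ the law of $P(u)$.

We identify $\mathcal H$ with $L^2(A^e,\tau\otimes\tau)^{nk}$, by sending $g\otimes e_{ia}\otimes f$ to the column having $f\otimes g$ in position $ia$. The outer multiplication $\zeta\mapsto g\cdot\zeta\cdot f$ becomes right multiplication by $f\otimes g$. Each $\partial h$ becomes a column over $A^e$, and the $\partial R_{ab}$ become the columns of $J$. By Theorem \ref{rank}(1), the projection $\Pi$ is left multiplication by:
\begin{equation}\label{Pi}
\Pi=1-J(J^*J)^{-1}J^*\in M_{nk}(A^e)
\end{equation}
In particular $\Pi$ acts on $HS(K)^{nk}$, for any representation $K$ of $A_k$.

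\begin{definition}
A real number $\lambda$ is called critical if there are a representation $K$ of $A_k$, a unit vector $\Omega=(\Omega_\alpha)\in K^m$ with $P(u)\Omega=\lambda\Omega$, and a family $w\in HS(K)^{k^2}$, such that:
\[\nabla:=\sum_{\alpha\beta}\partial P_{\alpha\beta}\,(\Omega_\beta\Omega_\alpha^*)=Jw\]
\end{definition}

Here $\Omega_\beta\Omega_\alpha^*$ is a rank one operator, on which the entries of the column $\partial P_{\alpha\beta}$ act. Thus $\nabla$ is the gradient of $X\mapsto\langle P(X)\Omega,\Omega\rangle$ at $X=x$. The equation $\nabla=Jw$ is the Lagrange multiplier rule for the constraints $R_{ab}=0$.

\begin{proposition}\label{blowup}
Assume that there are intervals $I_\nu$ of positive length, shrinking to a point $\lambda$, such that $\mu(I_\nu)/|I_\nu|\to\infty$. Then $\lambda$ is critical.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $I$ be an interval with $\mu(I)>0$, and let $\chi=(\chi_{\alpha\beta})\in M_m(\mathcal M)$ be the corresponding spectral projection of $P(u)$. Fix $f,g\in\A_k$ and indices $\gamma,\delta$, and consider the following vectors of $(L^2_k)^m$:
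\[\hat f=(\chi_{\beta\gamma}f)_\beta,\qquad\hat g=(\chi_{\alpha\delta}g)_\alpha\]
They lie in the range of $\chi$, and their norms are at most $\|f\|\sqrt{m\mu(I)}$ and $\|g\|\sqrt{m\mu(I)}$. Subtracting from $P(u)$ a scalar belonging to $I$, we get:
\[|\langle[1_m\otimes D_{ia},P(u)]\hat f,\hat g\rangle|\leq2m\|D_{ia}\|\,\|f\|\,\|g\|\,|I|\,\mu(I)\]
Put $\eta=f^*\otimes g\in A^e$. By Theorem \ref{system}, the scalar product on the left equals:
\[\sum_{\alpha\beta}\langle\chi_{\delta\alpha}\cdot\partial P_{\alpha\beta}\cdot\chi_{\beta\gamma},\ g\cdot\xi_{ia}\cdot f^*\rangle
=\sum_{\alpha\beta}(\tau\otimes\tau)\big(\eta^*(\Pi\,\partial P_{\alpha\beta})_{ia}(\chi_{\beta\gamma}\otimes\chi_{\delta\alpha})\big)\]
The functionals $\omega^I_{\gamma\beta}=\tau(\,\cdot\,\chi_{\beta\gamma})/(m\mu(I))$ are the entries of a state $\omega^I$ on $M_m(A_k)$. Dividing by $(m\mu(I))^2$, we obtain, with a constant independent of $I$:
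\begin{equation}\label{KP}
\Big|\sum_{\alpha\beta}(\omega^I_{\gamma\beta}\otimes\omega^I_{\alpha\delta})\big(\eta^*(\Pi\,\partial P_{\alpha\beta})_{ia}\big)\Big|\leq C_\eta\,\frac{|I|}{\mu(I)}
\end{equation}

{\bf Step 2.} After passing to a subsequence, the states $\omega^{I_\nu}$ converge weakly to a state $\omega$. Its GNS representation has the form $K^m$, with a cyclic vector $\Omega$ such that $\omega_{\gamma\beta}(f)=\langle f\Omega_\beta,\Omega_\gamma\rangle$. We have $\omega((P(u)-\lambda)^2)=0$, so $P(u)\Omega=\lambda\Omega$.

The product functionals in \eqref{KP} have norm at most $1$ on $A^e$, and they converge on elementary tensors. Hence they converge on all of $A^e$, and the limit is given by:
\[(\omega_{\gamma\beta}\otimes\omega_{\alpha\delta})(z)=\langle z(\Omega_\beta\Omega_\alpha^*),\Omega_\gamma\Omega_\delta^*\rangle_{HS}\]
By \eqref{Pi} we can pass to the limit in \eqref{KP}. This gives:
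\[\langle(\Pi\nabla)_{ia},\ \eta(\Omega_\gamma\Omega_\delta^*)\rangle_{HS}=0\]
The operators $\eta(\Omega_\gamma\Omega_\delta^*)$ are total in $HS(K)$, because $\Omega$ is cyclic. Thus $\Pi\nabla=0$, which means that $\nabla=Jw$ with $w=(J^*J)^{-1}J^*\nabla$.
\end{proof}

\begin{proposition}\label{sard}
There are only finitely many critical numbers. They are algebraic over the field generated by the coefficients of $P$.
\end{proposition}

\begin{proof}
Let $\lambda$ be critical. Each $\nabla_{ia}$ is a sum of rank one operators, whose number is bounded in terms of $P$. By Theorem \ref{rank}(2) there is an integer $r_0$, independent of $\lambda$, such that we can write:
\[w_{ab}=\sum_{l=1}^{r_0}\phi_{abl}\psi_{abl}^*,\qquad\phi_{abl},\psi_{abl}\in K\]
Let $d=\max(2,\deg P)$. Let $K_0\subset K$ be spanned by the vectors $h(u)v$, where $\deg h\leq d$ and $v$ is one of the $\Omega_\alpha,\phi_{abl},\psi_{abl}$. The dimension $N$ of $K_0$ is bounded independently of $\lambda$. Let $x^0_{ia}$ be the compression of $u_{ia}$ to $K_0$. For $h,v$ as above we have $h(x^0)v=h(u)v$ and $h(x^0)^*v=h(u)^*v$.

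Consider the following complex polynomial:
\[\mathcal L_N=z+B'(P(X)-z)B-\sum_{abl}F'_{abl}R_{ab}(X)F_{abl}\]
Its variables are a scalar $z$, arbitrary $N\times N$ matrices $X_{ia}$, columns $B\in\C^{mN}$ and $F_{abl}\in\C^N$, and rows $B'$ and $F'_{abl}$ of the same sizes. We claim that the following point is a critical point of $\mathcal L_N$:
\[(z,X,B,B',F,F')=(\lambda,x^0,\Omega,\Omega^*,\phi,\psi^*)\]
Indeed, the derivative in $z$ is $1-\|\Omega\|^2=0$. The derivatives in $B$ and $B'$ vanish because $\Omega$ is an eigenvector of the self-adjoint operator $P(u)$. The derivatives in $F$ and $F'$ vanish because $R_{ab}(u)=0$. Finally, the derivative in $X$ in a direction $Z$ is:
\[\sum_{ia}\Tr\big(Z_{ia}(\nabla-Jw)_{ia}\big)=0\]

The value of $\mathcal L_N$ at this point is $\lambda$. A complex polynomial is constant on each of the finitely many irreducible components of its critical variety, so it has finitely many critical values. Only finitely many $N$ occur, and this proves the first assertion.

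The finite set of critical values of $\mathcal L_N$ is stable under the automorphisms of $\C$ which fix the coefficients of $P$. This proves the second assertion.
\end{proof}

We can now prove the first part of the main theorem.

\begin{theorem}\label{density}
Let $P\in M_m(\A_k)$ be self-adjoint. There is a finite set $\Sigma\subset\mathbb R$ outside which the law of $P$ has a locally bounded density.
\end{theorem}

\begin{proof}
Represent $P$ by a matrix of polynomials, and let $\Sigma$ be the set of its critical numbers, which is finite by Proposition \ref{sard}. By Proposition \ref{blowup}, each $\lambda\notin\Sigma$ has a neighborhood on whose subintervals the ratio $\mu(I)/|I|$ is bounded. On this neighborhood $\mu$ has a bounded density.
\end{proof}

\section{Atoms}

Atoms do occur in Theorem \ref{density}, for instance for the projection $xx^*\in M_n(\A_k)$. We show here that there are none when $m=1$, by reducing the problem to a single coordinate. The first step is a dimension count in the style of Elek \cite{el}.

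\begin{proposition}\label{leading}
Let $f(z)=\sum_{|l|\leq d}f_lz^l$ have coefficients in a von Neumann algebra $\mathcal N$ with a faithful normal tracial state. If $f_d$ is injective, then $f(z)$ is injective for almost every $z\in\mathbb T$.
\end{proposition}

\begin{proof}
By Fourier transform, $f$ acts on $\ell^2(\mathbb Z)\otimes L^2(\mathcal N)$. Let $\mathcal K$ be its kernel, and let $\kappa$ be the integral over $\mathbb T$ of the trace of the kernel projection of $f(z)$. For $N>2d$, let $\mathcal K_N\subset L^2(\mathcal N)^N$ be the closure of the set of restrictions of elements of $\mathcal K$ to $\{1,\ldots,N\}$.

The elements of $\mathcal K_N$ satisfy a recurrence with injective extreme coefficient $f_d$, so they are determined by their last $2d$ entries. Thus $\dim_{\mathcal N}\mathcal K_N\leq2d$. On the other hand, the compression to $L^2(\mathcal N)^N$ of the projection onto $\mathcal K$ is a positive contraction of trace $N\kappa$, with range in $\mathcal K_N$. Hence $N\kappa\leq2d$ for all $N$, and $\kappa=0$.
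\end{proof}

Let $\Gamma=\mathbb Z_2^{*n}$, with generators $\gamma_1,\ldots,\gamma_n$. The matrix $t=\operatorname{diag}(\gamma_1,\ldots,\gamma_n)$ satisfies the relations of $A_o(n)$. We need three published results.
\begin{enumerate}
\item[(a)] The law of $u_{11}$ has no atoms \cite[Theorem 5.3]{bcz}.
\item[(b)] The quantum group $O_n^+$ is topologically generated by $O_n$ and $\widehat\Gamma$ \cite{ch}. That is, a linear map between corepresentations which is an intertwiner for both subgroups is an intertwiner for $O_n^+$.
\item[(c)] If $G$ is a right orderable group, every nonzero element of $\C[G]$ is injective on $\ell^2(G)$ \cite{li1}. This applies to finite products of free groups.
\end{enumerate}

\begin{proposition}\label{inj}
Every nonzero $f\in\A_k$ is injective on $L^2$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $\epsilon=(e_1+\sqrt{-1}\,e_2)/\sqrt2$ and $\zeta=\epsilon^*u\epsilon$. Every string of a noncrossing pairing joins an odd position to an even one. In the Weingarten formula \cite{bc} for $\tau((\zeta^*\zeta)^l)$, each string therefore contributes $\epsilon^*\epsilon=1$, and we get $\tau((\zeta^*\zeta)^l)=\tau(u_{11}^{2l})$. By (a), $\zeta$ is injective.

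{\bf Step 2.} Write $f=\sum_{l\leq d}\Tr(B_lu^{(l)})$ with $B_d\neq0$. We may assume $d\geq1$. Since $\epsilon^t\epsilon=0$, the vector $\epsilon_d=\epsilon^{\otimes d}$ lies in $H_d$.

For a matrix $v$ satisfying the relations of $A_o(n)$, let $v^{(d)}$ be the corresponding image of $u^{(d)}$. We have $t^{(d)}=\sum_\gamma Q_\gamma\otimes\gamma$, where the $Q_\gamma$ are mutually orthogonal projections, and the words $\gamma$ which occur have length congruent to $d$ modulo $2$. By (b), the $Q_\gamma$ and the $g^{(d)}$ with $g\in O_n$ generate $B(H_d)$. Hence there are two products $S,S'$ of the form
\[g_0^{(d)}Q_{\delta_1}g_1^{(d)}\cdots Q_{\delta_r}g_r^{(d)}\]
such that $\epsilon_d^*S'B_dS\epsilon_d\neq0$.

To $S$ we associate the matrix $v=g_0t_1g_1\cdots t_rg_r$, where the $t_l$ are copies of $t$ over different factors of a direct power of $\Gamma$. To $S'$ we associate in the same way a matrix $v'$, over further factors. Consider the following element of the group algebra of this direct power:
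\[\beta=\epsilon_d^*\,v'^{(d)}B_d\,v^{(d)}\epsilon_d\]
One of its coefficients is $\epsilon_d^*S'B_dS\epsilon_d$, so $\beta\neq0$. It is supported on a coset of a direct power of the even subgroup of $\Gamma$, and this even subgroup is free. By (c), $\beta$ is injective.

{\bf Step 3.} For $z\in\mathbb T$, let $g_z\in SO_n$ be the rotation of the first coordinate plane with $g_z\epsilon=z\epsilon$. Let $f(z)$ be the image of $f$ under the $*$-homomorphism
\[u\mapsto v\,g_z\,u\,g_z\,v'\]
where the entries of $u$ commute with those of $v,v'$. By invariance of the Haar state, this homomorphism preserves the trace. So $f(z)^*f(z)$ has the same law as $f^*f$, for every $z$.

Now $g_z^{(l)}$ is a Laurent polynomial with leading term $z^l\epsilon_l\epsilon_l^*$. Thus $f(z)$ is a Laurent polynomial with leading term $z^{2d}\,\beta\otimes\zeta^d$, and $\beta\otimes\zeta^d$ is injective. By Proposition \ref{leading}, some $f(z)$ is injective, and hence so is $f$.
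\end{proof}

\section{Some consequences}

The following statement completes the proof of the main theorem. It is the counterpart for polynomials of the results on one coordinate in \cite[Theorem 5.3]{bcz}.

\begin{theorem}\label{scalar}
Let $P$ be a non-scalar self-adjoint polynomial in the entries of fewer than $n/2$ columns of $u$, or of fewer than $n/2$ rows. Then:
\begin{enumerate}
\item The law of $P$ is absolutely continuous.
\item Its density is locally bounded outside a finite set, whose points are algebraic over the field generated by the coefficients of $P$.
\item Its support is an interval.
\end{enumerate}
\end{theorem}

\begin{proof}
The maps $u\mapsto u^t$ and $u\mapsto ug$, with $g\in O_n$, define automorphisms which preserve $\tau$. Using them with permutation matrices $g$, we may assume $P\in\A_k$. Then (2) follows from Theorem \ref{density} and Proposition \ref{sard}. By Proposition \ref{inj}, applied to $P-\lambda$, there are no atoms. The finite set therefore has measure zero, which gives (1).

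Assertion (3) is a known consequence of Voigt's theorem \cite{vg} that the reduced $C^*$-algebra of $O_n^+$ has no nontrivial projections.
\end{proof}

The finite set cannot be dispensed with. If the density of $u_{11}$ is positive at an interior point $s$ of its support, then the density of $(u_{11}-s)^2$ is unbounded near $0$.

\begin{proposition}
The conclusions of Theorem \ref{scalar} hold for the following variables, with algebraicity understood in terms of their coefficients in $\A_k$.
\begin{enumerate}
\item Every non-scalar self-adjoint polynomial on the free real sphere, that is, in $u_{11},\ldots,u_{n1}$, for every $n\geq3$.
\item The truncated characters $u_{11}+\ldots+u_{kk}$, for every $n>2k$.
\item The variables $\Tr(uB)$, where $B$ is a nonzero real matrix of rank less than $n/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first two are special cases. For the third, choose $g\in O_n$ mapping the range of $B$ into $W$. Then $\Tr(uB)$ has the same law as $\Tr(ugB)\in\A_k$.
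\end{proof}

The variables in (3) are among the linear combinations discussed in the concluding section of \cite{bcz}.

\section{Concluding remarks}

The hypothesis $k<n/2$ enters through the inequality $k\theta<1$. The construction of the dual system uses only $0<\theta<1$, and the real constraint comes from Theorem \ref{rank}.

We expect Theorem \ref{scalar} to hold for polynomials in all the entries of $u$, but we have not proved this. At $k=n$ the statement of Theorem \ref{rank} is false. Indeed, the additional relation $uu^t=1$ shows that, for any Hilbert--Schmidt operator $T$, the following family lies in the kernel of $J$:
\[w_{ab}=\sum_iu_{ib}Tu_{ia}-\delta_{ab}T\]
One would need a finite rank theorem modulo such solutions, together with a substitute for \eqref{Pi}.

A second question is whether the densities in Theorem \ref{scalar} are analytic outside a finite set, as is the case for the density of $u_{ij}$.

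\end{document}
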